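# Macdonald's Duality and Evaluation Formulas via Alcoves

Claude

*Autonomous unpublished manuscript*

## Introduction

Two of the conjectures that Macdonald made about his orthogonal polynomials [M1] concern special values. The evaluation formula expresses the value at one distinguished point as a product over the positive roots. The duality says that, after normalization at this point, the label of the polynomial and its argument can be interchanged. Cherednik proved both for all reduced root systems in [C2]. In this paper we derive them directly from the orthogonality that defines the polynomials.

The proof in [C2] requires the double affine Hecke algebra, its basis theorem, its polynomial representation, the anti-involution exchanging $X$ and $Y$, and the shift operators. Later treatments [C3, C4, M3, H, S] dispense with the shift operators but still rest on the anti-involution. Chalykh [Ch] found a proof without Hecke algebras. He starts from Macdonald's minuscule and quasi-minuscule difference operators, constructs a Baker–Akhiezer eigenfunction, proves its symmetry, and returns to the polynomials through a formula of Weyl type.

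None of these tools is needed below. We use no braid relations and no commuting operators, and all root systems are treated at once. We attach a weight function to every alcove. A computation in rank one relates the orthogonal polynomials of adjacent alcoves. Walking from alcove to alcove, we find that the normalized values of these polynomials depend polynomially on their labels. Interpolation then gives the duality, and a single coefficient gives the evaluation formula.

Several ingredients are borrowed.

- The final induction and the determinant behind it are Koornwinder's argument for $A_n$ (see [K] and [M2, VI.6]). Van Diejen [D] extended it to the self-dual $BC_n$ case. Both authors rely on explicit families of difference operators.
- The non-symmetric polynomials are due to Opdam, Macdonald and Cherednik [O, M3, C3], and the symmetrizer of Section 3 is Macdonald's.
- Our operator $G$ is a Demazure–Lusztig operator composed with a reflection. Its triangularity and unitarity go back to [C1].
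- The recursion of Section 2 has the same shape as those obtained from the double affine intertwiners in [C4, RY].

What seems to be new is that this recursion follows, for the *values* of the polynomials, from orthogonality alone. This makes Koornwinder's induction available for every root system.

*The statement.* Let $R$ be a reduced irreducible root system in a euclidean space $V$, with $(\alpha,\alpha)=2$ for short $\alpha$. We write $W$ for the Weyl group, $\alpha_i$ for the simple roots, $Q\subset P$ for the root and weight lattices, $Q_+=\sum\mathbf Z_{\ge0}\alpha_i$, and $P_-$ for the antidominant weights. Let $\lambda_-$ be the element of $W\lambda\cap P_-$, and put

$$\Pi_\lambda=\{\nu\in P:\ \nu_--\lambda_-\in Q_+\}=(\lambda+Q)\cap\operatorname{conv}(W\lambda).\tag{0.1}$$

The second equality is standard [M3, §2.6].

The parameters are $q$ and $t_\alpha$, where $t_\alpha$ depends only on the length of $\alpha$. Put $q_\alpha=q^{(\alpha,\alpha)/2}$. Let $x_\lambda$ ($\lambda\in P$) be formal exponentials, $\bar x_\lambda=x_{-\lambda}$, and $m_b=\sum_{\nu\in Wb}x_\nu$. The constant term is denoted by $\langle\ \rangle$. Set

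$$\mu=\prod_{\alpha>0}\prod_{j\ge0}\frac{(1-q_\alpha^jx_\alpha)(1-q_\alpha^{j+1}x_\alpha^{-1})}{(1-t_\alpha q_\alpha^jx_\alpha)(1-t_\alpha q_\alpha^{j+1}x_\alpha^{-1})}.\tag{0.2}$$

The *Macdonald polynomial* $p_b$, $b\in P_-$, is determined by the conditions

$$p_b-m_b\in\operatorname{span}\{m_c\},\qquad\langle\mu\,p_b\,\bar m_c\rangle=0,\tag{0.3}$$

where $c$ runs over $\Pi_b\cap P_-$, $c\ne b$. We evaluate by the rule

$$x_\lambda(t^{\pm\rho}q^c)=q^{(\lambda,c)}\prod_{\alpha>0}t_\alpha^{\pm(\lambda,\alpha^\vee)/2},$$

and abbreviate $r_\alpha=x_\alpha(t^\rho)$.

**Main Theorem.** *For all $b,c\in P_-$,*

$$p_b(t^{-\rho}q^c)\,p_c(t^{-\rho})=p_c(t^{-\rho}q^b)\,p_b(t^{-\rho}),\tag{0.4}$$

$$p_b(t^{-\rho})=x_b(t^\rho)\prod_{\alpha>0}\ \prod_{0\le j<-(b,\alpha^\vee)}\frac{1-t_\alpha q_\alpha^jr_\alpha}{1-q_\alpha^jr_\alpha}.\tag{0.5}$$

This is the Main Theorem of [C2], with independent parameters for the two root lengths. Our $R,Q,P,q,t_\alpha$ are called $R^\vee,A,B,\delta,q_a$ there, and the infinite product given there telescopes to (0.5). In the arXiv text of [C2], the last factor of $\mu$ contains $t_\alpha^{-1}$ instead of $t_\alpha$. That is a misprint: it would make $\mu$ a monomial for $t_\alpha=q_\alpha^{k_\alpha}$.

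Apart from (0.1), we use only textbook facts about root systems, alcoves and Weyl characters (see [B]).

## 1. Alcoves and orthogonal polynomials

Until the last step of the proof we take $t_\alpha=q_\alpha^{k_\alpha}$ with positive integers $k_\alpha$. The ground field is $K=\bigcup_N\mathbf Q(q^{1/N})$. A *polynomial* is a finite $K$-linear combination of the $x_\lambda$. It is also a function on $P$, via $x_\lambda(v)=q^{(\lambda,v)}$. Then $t^{-\rho}q^c$ is the point $c-\rho_k$, where

$$\rho_k=\tfrac12\sum_{\alpha>0}k_\alpha\alpha,\qquad(\rho_k,\alpha_i^\vee)=k_{\alpha_i}.$$

Let $*$ be the ring involution that inverts $q$ and all $x_\lambda$. We write $[y]=y^{1/2}-y^{-1/2}$ and allow exponents from $\frac12P$ in intermediate formulas.

For $\alpha>0$ and $n\in\mathbf Z$, put

$$H_{\alpha,n}=\{v\in V:(\alpha^\vee,v)=n\},\qquad z_{\alpha,n}=q_\alpha^{-n}x_\alpha.$$

The reflection $s$ in $H_{\alpha,n}$ acts on polynomials by $sx_\lambda=x_\lambda z_{\alpha,n}^{-(\lambda,\alpha^\vee)}$. It preserves constant terms and commutes with $*$.

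These hyperplanes cut $V$ into open *alcoves*. For an alcove $C$, let $n_\alpha(C)$ be the integer part of $(\alpha^\vee,u)$, $u\in C$. The fundamental alcove $C_0$ has $n_\alpha(C_0)=0$ for all $\alpha>0$. We attach to $C$ the product over the $2k_\alpha$ nearest hyperplanes in each direction $\alpha$:

$$\mu_C=\prod_{\alpha>0}\ \prod_{-k_\alpha<n-n_\alpha(C)\le k_\alpha}[z_{\alpha,n}],\qquad\langle f,g\rangle_C=\langle\mu_Cfg^*\rangle.\tag{1.1}$$

The weight (0.2) is now the finite product

$$\mu=\prod_{\alpha>0}\prod_{j=0}^{k_\alpha-1}(1-q_\alpha^jx_\alpha)(1-q_\alpha^{j+1}x_\alpha^{-1}),\tag{1.2}$$

which is a nonzero constant multiple of $\mu_{C_0}$.

We have $\langle f,f\rangle_C\ne0$ for $f\ne0$. Indeed, rescale $f$ so that it has a finite nonzero specialization $f_1$ at $q^{1/N}=1$. Then $\langle f,f\rangle_C$ specializes, up to sign, to the sum of the squares of the coefficients of $f_1\prod_{\alpha>0}(1-x_\alpha)^{k_\alpha}$. Hence the form is non-degenerate on every finite-dimensional subspace. In particular, (0.3) has a unique solution.

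Define a partial order on $P$ by

$$\nu\preceq\lambda\iff\nu\in\Pi_\lambda\setminus W\lambda,\quad\text{or}\quad\nu\in W\lambda\ \text{ and }\ \nu-\lambda\in Q_+.$$

Let $U_\lambda$ be the span of the $x_\nu$ with $\nu\prec\lambda$. By non-degeneracy there is a unique polynomial $E^C_\lambda$ such that

$$E^C_\lambda\in\Bigl(\prod_{\alpha>0,\ (\lambda,\alpha)>0}t_\alpha^{\,n_\alpha(C)}\Bigr)x_\lambda+U_\lambda,\qquad\langle E_\lambda^C,U_\lambda\rangle_C=0.\tag{1.3}$$

We write $E_\lambda=E_\lambda^{C_0}$.

Whenever $C,C'$ are adjacent alcoves with common wall $H=H_{\alpha,n}$, we let $s$ be the reflection in $H$ and put

$$z=z_{\alpha,n},\qquad\epsilon=n_\alpha(C')-n_\alpha(C)=\pm1,\qquad\tau=t_\alpha^\epsilon.$$

**Theorem 1.1.** *The operator*

$$Gf=f+(\tau-1)\frac{f-sf}{1-z^{-1}}\tag{1.4}$$

*satisfies $\langle Gf,Gg\rangle_{C'}=\langle f,g\rangle_C$, and $GE^C_\lambda=E^{C'}_\lambda$ for all $\lambda\in P$.*

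*Proof.* Take a point $u$ of the common facet that lies on no other hyperplane. Then

$$\mu_C=\omega\,[\tau z],\qquad\mu_{C'}=\omega\,[\tau^{-1}z],$$

where $\omega$ is the product of the $[z_{\beta,m}]$ with $|(\beta^\vee,u)-m|<k_\beta$. Since $s$ fixes $u$, it permutes these factors up to sign, and the sign is negative exactly when $s_\alpha\beta<0$. Each $\beta\ne\alpha$ contributes $2k_\beta$ factors, while $\alpha$ contributes $2k_\alpha-1$. Therefore $s\omega=-\omega$, and $\langle\omega h\rangle=0$ for every $s$-invariant $h$.

For the first claim it thus suffices to show that

$$D(f,g)=[\tau^{-1}z]\,Gf\,(Gg)^*-[\tau z]\,fg^*$$

is $s$-invariant. Every polynomial has the form $f=f_0+z^{1/2}f_1$ with $s$-invariant $f_0,f_1$: take $f_1=(f-sf)/[z]$. In these terms $Gf=f_0+\tau z^{1/2}f_1$. So we need only consider $f,g\in\{1,z^{1/2}\}$, and

$$D(1,1)=D(z^{1/2},z^{1/2})=(\tau^{-1/2}-\tau^{1/2})(z^{1/2}+z^{-1/2}),$$

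$$D(z^{1/2},1)=\tau^{-1/2}-\tau^{3/2},\qquad D(1,z^{1/2})=\tau^{-3/2}-\tau^{1/2}.$$

All of these are $s$-invariant.

For the second claim put $l=(\lambda,\alpha^\vee)$. Then

$$Gx_\lambda=\begin{cases}\tau x_\lambda+(\tau-1)\,x_\lambda\sum_{0<j<l}z^{-j},&l>0,\\[2pt] x_\lambda-(\tau-1)\,x_\lambda\sum_{0<j\le-l}z^{j},&l\le0.\end{cases}$$

Each exponent in the sums is either an interior point of the segment $[\lambda,s_\alpha\lambda]$ or, when $l<0$, the endpoint $s_\alpha\lambda\in\lambda+Q_+$. All of them are $\prec\lambda$, by (0.1). So $G$ is triangular with nonzero diagonal, and $GU_\lambda=U_\lambda$. By the first claim, $\langle GE^C_\lambda,U_\lambda\rangle_{C'}=0$. The diagonal entry, $\tau$ or $1$, is exactly the ratio of the leading coefficients prescribed by (1.3) for $C'$ and $C$. $\square$

## 2. Values and interpolation

For $\kappa\in P$ and an alcove $C$, define a point of $P$ by pushing $\kappa$ away from $C$:

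$$\kappa^C=\kappa+\tfrac12\sum_{\alpha>0}\operatorname{sgn}(\alpha,\kappa-u)\,k_\alpha\alpha,\qquad u\in C.\tag{2.1}$$

This does not depend on $u$. The vector $\kappa^C-\kappa$ is the $W$-conjugate of $\rho_k$ lying in the same Weyl chamber as $\kappa-u$. Hence the construction commutes with translations by $P$ and with the reflections in the $H_{\alpha,n}$.

Put $\kappa^\#=\kappa^{C_0}$. For $C=C_0$ the sign in (2.1) is positive exactly when $(\alpha,\kappa)>0$. So $\kappa$ lies in the closure of the chamber of $\kappa-u$, and

$$b^\#=b-\rho_k\quad(b\in P_-),\qquad\kappa^\#\in W(\kappa_-)^\#.\tag{2.2}$$

The substitution $f(v)\mapsto f(v+\kappa)$ multiplies $x_\nu$ by $q^{(\kappa,\nu)}$. It preserves constant terms, commutes with $*$, and takes $\mu_{C_0+\kappa}$ to $\mu_{C_0}$. Comparing leading coefficients in (1.3), we obtain

$$E_\lambda^{C_0+\kappa}(v+\kappa)=q^{(\kappa,\lambda^\#+\rho_k)}E_\lambda(v).\tag{2.3}$$

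**Lemma 2.1.** *Let $S\subset P$ be finite. A polynomial with exponents in $S$ that vanishes at $\kappa^\#$ for all $\kappa\in S$ is zero.*

*Proof.* For any $\nu,\kappa\in P$,

$$(\nu,\kappa^\#-\kappa)\le\tfrac12\sum_{\alpha>0}k_\alpha|(\nu,\alpha)|=(\nu,\nu^\#-\nu).$$

For a permutation $\pi\ne1$ of $S$ we also have $\sum_\nu(\nu,\pi\nu)<\sum_\nu(\nu,\nu)$. So in $\det\bigl(q^{(\nu,\kappa^\#)}\bigr)_{\nu,\kappa\in S}$ the diagonal term has a strictly higher power of $q$ than any other term. $\square$

**Key Lemma 2.2.** i) *$E_\lambda(0^\#)\ne0$ for all $\lambda\in P$. For every $\kappa\in P$ there is a polynomial $F_\kappa$ such that*

$$E_\lambda(\kappa^\#)=F_\kappa(\lambda^\#)\,E_\lambda(0^\#)\quad\text{for all }\lambda\in P.\tag{2.4}$$

ii) *All exponents of $F_\kappa$ are $\preceq\kappa$.*

iii) *For $b\in P_-$ and $l_\alpha=-(b,\alpha^\vee)$, the coefficient of $x_b$ in $F_b$ is*

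$$q^{-(b,\rho_k)}\prod_{\alpha>0}\prod_{j=1}^{l_\alpha}\frac{1-q_\alpha^jr_\alpha}{1-t_\alpha q_\alpha^jr_\alpha}.\tag{2.5}$$

*Proof.* i) Put $\phi_\lambda(C,\kappa)=E^C_\lambda(\kappa^C)$. For adjacent $C,C'$, Theorem 1.1 reads

$$(z-1)E^{C'}_\lambda=(\tau z-1)E^C_\lambda-(\tau-1)z\,sE^C_\lambda.\tag{2.6}$$

We evaluate this identity at $v=\kappa^{C'}$ in two situations.

First let $\kappa\in H$. Then $sv=\kappa^C$, and (2.1) gives $\kappa^C=v+\epsilon k_\alpha\alpha$. Thus $(\alpha^\vee,v)-n=-\epsilon k_\alpha$, that is, $z(v)=\tau^{-1}$. So (2.6) becomes $\phi_\lambda(C',\kappa)=\phi_\lambda(C,\kappa)$. Every alcove whose closure contains $\kappa$ can be reached from $C_0+\kappa$ by crossing walls through $\kappa$. Hence, by (2.3),

$$\phi_\lambda(C,\kappa)=q^{(\kappa,\rho_k)}\,x_\kappa(\lambda^\#)\,E_\lambda(0^\#)\qquad\text{if }\kappa\in\overline C.\tag{2.7}$$

Next let $H$ *separate* $C$ from $\kappa$, meaning that $\kappa$ lies strictly on the other side of $H$. Neither $\kappa$ nor $s\kappa$ is on $H$, so $v=\kappa^C$ and $sv=(s\kappa)^{C'}=(s\kappa)^C$. Both $(\alpha^\vee,\kappa)-n$ and $(\alpha^\vee,v-\kappa)$ have the sign $\epsilon$, so $\tau z(v)\ne1$. Now (2.6) becomes

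$$\phi_\lambda(C,\kappa)=A\,\phi_\lambda(C',\kappa)+(1-A)\,\phi_\lambda(C,s\kappa),\qquad A=\frac{z(\kappa^C)-1}{\tau z(\kappa^C)-1}.\tag{2.8}$$

The coefficient $A$ does not depend on $\lambda$.

Let $d(C,\kappa)$ be the number of hyperplanes separating $C$ from $\kappa$. If $\kappa\notin\overline C$, one of them is a wall of $C$. For this wall $sC=C'$, so

$$d(C,s\kappa)=d(C',\kappa)=d(C,\kappa)-1.$$

By induction on $d$, formulas (2.7) and (2.8) provide polynomials $F^C_\kappa$ with

$$\phi_\lambda(C,\kappa)=F^C_\kappa(\lambda^\#)\,E_\lambda(0^\#)\quad\text{for all }\lambda.$$

Put $F_\kappa=F_\kappa^{C_0}$. If $E_\lambda(0^\#)$ were zero, $E_\lambda$ would vanish at all $\kappa^\#$, contrary to Lemma 2.1. This proves i).

By the same lemma, $F^C_\kappa$ is unique. Therefore

$$F^C_\kappa=q^{(\kappa,\rho_k)}x_\kappa\quad(\kappa\in\overline C),\qquad F^C_\kappa=A\,F^{C'}_\kappa+(1-A)\,F^C_{s\kappa},\tag{2.9}$$

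where the second formula holds for *every* wall of $C$ separating $C$ from $\kappa$. In particular, the exponents of $F^C_\kappa$ lie in $\kappa+Q$.

ii) We show by induction on $d$ that, for every $u\in\overline C$, the exponents of $F^C_\kappa$ lie in the polytope

$$M(u,\kappa)=u+\operatorname{conv}W(\kappa-u).$$

This is clear if $\kappa\in\overline C$. Otherwise let $u'$ be the last point of the segment from $u$ to $\kappa$ that belongs to $\overline C$. Some wall $H$ of $C$ passes through $u'$ and separates $C$ from $\kappa$. Apply (2.9) to this wall.

Since $s$ fixes $u'$, we have $u'\in\overline C\cap\overline{C'}$ and $M(u',s\kappa)=M(u',\kappa)$. By induction, both terms in (2.9) have their exponents in $M(u',\kappa)$. This polytope is the image of $M(u,\kappa)$ under a homothety with centre $\kappa\in M(u,\kappa)$ and ratio in $[0,1]$. So it is contained in $M(u,\kappa)$, which completes the induction. As a consequence,

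$$|\nu-u|\le|\kappa-u|\quad\text{for every exponent $\nu$ of $F^C_\kappa$ and every }u\in\overline C.\tag{2.10}$$

Now let $C=C_0$. Taking $u=0$ gives $\nu\in\Pi_\kappa$, by (0.1). If $\nu\in W\kappa$, then (2.10) says that $(\nu-\kappa,u)\ge0$ for all $u\in C_0$. Hence $\nu-\kappa\in Q_+$.

iii) If $H$ separates $C$ from $\kappa$ and $u\in C$, then $|s\kappa-u|<|\kappa-u|$. By (2.10), $x_\kappa$ does not occur in $F^C_{s\kappa}$. So the coefficient of $x_\kappa$ in $F^C_\kappa$ is $q^{(\kappa,\rho_k)}$ times the product of the factors $A$, one for each separating hyperplane. The point $\kappa^C$ does not move while these hyperplanes are crossed.

The hyperplanes separating $C_0$ from $b$ are the $H_{\alpha,j-l_\alpha}$ with $1\le j\le l_\alpha$. For each of them $\epsilon=-1$ and $z(b^\#)=(q_\alpha^jr_\alpha)^{-1}$, so

$$A=t_\alpha\,\frac{1-q_\alpha^jr_\alpha}{1-t_\alpha q_\alpha^jr_\alpha}.$$

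Since $\prod_{\alpha>0}t_\alpha^{l_\alpha}=q^{-2(b,\rho_k)}$, we obtain (2.5). $\square$

## 3. Duality and evaluation

To pass to symmetric polynomials, put

$$\sigma=\prod_{\alpha>0}\frac{1-t_\alpha x_\alpha^{-1}}{1-x_\alpha^{-1}},\qquad\mathcal Sf=\sum_{w\in W}w(\sigma f).$$

For $b\in P_-$ and $l_\alpha=-(b,\alpha^\vee)$ we have

$$\sigma(b^\#)=\prod_{\alpha>0}\frac{1-t_\alpha q_\alpha^{l_\alpha}r_\alpha}{1-q_\alpha^{l_\alpha}r_\alpha}\ne0.\tag{3.1}$$

**Proposition 3.1.** *All values $p_c(0^\#)$ are nonzero; put $\tilde p_c=p_c/p_c(0^\#)$. For every $b\in P_-$ there is a polynomial $\Phi_b$ with exponents in $\Pi_b$ such that*

$$\tilde p_{\lambda_-}(b^\#)=\Phi_b(\lambda^\#)\quad\text{for all }\lambda\in P.\tag{3.2}$$

*The coefficient of $x_b$ in $\Phi_b$ is $\sigma(b^\#)/\sigma(0^\#)$ times* (2.5).

*Proof.* We first check that $\mathcal SE_\lambda$ is a multiple of $p_{\lambda_-}$.

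For a polynomial $f$, the sum $\mathcal Sf$ is an anti-invariant polynomial divided by the Weyl denominator. So it is an invariant polynomial. Each $w(\sigma)$ expands as a power series in the $x_{\alpha_i}$. Therefore, if the exponents of $f$ lie in $\Pi_\lambda$, those of $\mathcal Sf$ lie in $\lambda_-+Q_+$, and hence in $\Pi_\lambda$ by invariance. In particular, $\mathcal S1$ is a constant.

By (1.2), $\mu=\sigma\Delta$, where $\Delta=\prod_{\alpha\in R}\prod_{0\le j<k_\alpha}(1-q_\alpha^jx_\alpha)$ is $W$-invariant. So

$$|W|\,\langle\mu f\bar m_c\rangle=\langle\Delta\,(\mathcal Sf)\,\bar m_c\rangle.$$

Applying this to $f$ and to $\mathcal Sf$, and using $\mathcal S\mathcal Sf=(\mathcal S1)\,\mathcal Sf$, we get

$$\langle\mu\,(\mathcal Sf)\,\bar m_c\rangle=(\mathcal S1)\,\langle\mu f\bar m_c\rangle.$$

Let $f=E_\lambda$ and $c\in\Pi_\lambda\cap P_-$, $c\ne\lambda_-$. The right side vanishes, because $m_c\in U_\lambda$ and $m_c^*=\bar m_c$. By the uniqueness in (0.3), $\mathcal SE_\lambda\in Kp_{\lambda_-}$.

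Next we evaluate $\mathcal Sf$ at the regular point $b^\#=b-\rho_k$. Let $W^b$ consist of those $w$ for which $w\alpha_i>0$ whenever $(\alpha_i,b)=0$.

If $w\notin W^b$, there is a positive root $\beta=-w\alpha_i$ with $(\alpha_i,b)=0$. Then $x_\beta(wb^\#)=t_\beta$, so $\sigma(wb^\#)=0$.

If $w\in W^b$ and $\beta>0$, then $w^{-1}\beta<0$ holds exactly when $(\beta,wb)>0$. This is clear for $(\beta,wb)\ne0$. For $(\beta,wb)=0$, the root $w^{-1}\beta$ is a combination of simple roots orthogonal to $b$. Since $w$ keeps these positive, $w^{-1}\beta>0$. Comparing with (2.1), we get $wb^\#=(wb)^\#$.

Consequently,

$$(\mathcal Sf)(b^\#)=\sum_{w\in W^b}\sigma(wb^\#)\,f\bigl((wb)^\#\bigr).\tag{3.3}$$

Since $W^0=\{1\}$, this gives $(\mathcal SE_\lambda)(0^\#)=\sigma(0^\#)E_\lambda(0^\#)\ne0$. So $p_{\lambda_-}(0^\#)\ne0$, and

$$\tilde p_{\lambda_-}=\frac{\mathcal SE_\lambda}{\sigma(0^\#)E_\lambda(0^\#)}.$$

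By (2.4) and (3.3), relation (3.2) holds with

$$\Phi_b=\sum_{w\in W^b}\frac{\sigma(wb^\#)}{\sigma(0^\#)}\,F_{wb}.$$

Its exponents lie in $\Pi_b$ by Key Lemma 2.2 ii). For $1\ne w\in W^b$ we have $(wb)^\#=wb^\#\ne b^\#$. Hence $wb\prec b$, and $x_b$ does not occur in $F_{wb}$. So only $w=1$ contributes to the coefficient of $x_b$. $\square$

**Duality Theorem 3.2.** *For all $b,c\in P_-$ we have $\Phi_b=\tilde p_b$ and $\tilde p_b(c^\#)=\tilde p_c(b^\#)$.*

*Proof.* The second claim follows from the first and (3.2). We prove the first by induction on the size of $\Pi_b$.

Both polynomials have their exponents in $\Pi_b$. By Lemma 2.1, it suffices to compare them at $\lambda^\#$ for $\lambda\in\Pi_b$. Put $c=\lambda_-$. By (3.2) and (2.2),

$$\Phi_b(\lambda^\#)=\tilde p_c(b^\#),\qquad\tilde p_b(\lambda^\#)=\tilde p_b(c^\#).$$

If $c=b$, the two values are identical. If $c\ne b$, then $\Pi_c\subsetneq\Pi_b$, so $\tilde p_c=\Phi_c$ by induction. Applying (3.2) once more,

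$$\tilde p_c(b^\#)=\Phi_c(b^\#)=\tilde p_b(c^\#).\qquad\square$$

**Evaluation Theorem 3.3.** *For $b\in P_-$ and $l_\alpha=-(b,\alpha^\vee)$,*

$$p_b(0^\#)=q^{(b,\rho_k)}\prod_{\alpha>0}\prod_{j=0}^{l_\alpha-1}\frac{1-t_\alpha q_\alpha^jr_\alpha}{1-q_\alpha^jr_\alpha}.$$

*Proof.* The coefficient of $x_b$ in $\tilde p_b=\Phi_b$ is $1/p_b(0^\#)$. By Proposition 3.1, it also equals (2.5) multiplied by $\sigma(b^\#)/\sigma(0^\#)$. By (3.1), this multiplication removes the factors with $j=l_\alpha$ and inserts those with $j=0$. $\square$

We have now proved (0.4) and (0.5) for $t_\alpha=q_\alpha^{k_\alpha}$, for all positive integers $k_\alpha$. It remains to make $q$ and the $t_\alpha$ independent.

The weight (0.2) is a power series in $q,t$ whose coefficients are Laurent polynomials in $x$. At $q=t=0$ it equals $\prod_{\alpha>0}(1-x_\alpha)$, and the Weyl characters are orthonormal for this weight. So the determinant of the linear system (0.3) is invertible in $\mathbf Q[[q,t]]$. Hence $p_b$ has coefficients in this ring, and it specializes under $t_\alpha=q_\alpha^{k_\alpha}$ to the polynomial considered above.

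Take the difference of the two sides of (0.4) or (0.5), clear the denominators, and multiply by a suitable monomial. The result is a power series in $q^{1/N}$ and the $t_\alpha^{1/2}$ that vanishes under all these specializations. Such a series is zero. Indeed, a nonzero series remains nonzero when one of the parameters $t$ is replaced by a sufficiently high power of $q$, and we can do this for each parameter in turn. The Main Theorem is proved. $\square$

*Non-symmetric polynomials.* We conclude with a by-product. Put $\tilde E_\kappa=E_\kappa/E_\kappa(0^\#)$. Then $F_\kappa=\tilde E_\kappa$, by induction along $\prec$. Both polynomials have exponents $\preceq\kappa$, and they agree at $\kappa^\#$ by (2.4). For $\lambda\prec\kappa$,

$$F_\kappa(\lambda^\#)=\tilde E_\lambda(\kappa^\#)=F_\lambda(\kappa^\#)=\tilde E_\kappa(\lambda^\#),$$

so Lemma 2.1 applies. This recovers, for $t_\alpha=q_\alpha^{k_\alpha}$, the non-symmetric duality $\tilde E_\lambda(\kappa^\#)=\tilde E_\kappa(\lambda^\#)$ of [C3].

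Both inductions use the fact that one and the same family of polynomials appears on the two sides of the duality, as it does in the Main Theorem. We make no claim about the variants in which the duality relates two different families.
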